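\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\deh}{\hat{\delta}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Sh}{\hat{S}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
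\newcommand{\B}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{^{\mathrm{op}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cst}{C$^*$}

\begin{document}
\begin{center}
{\Large\bf Quantum groups without subgroups or quotients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We construct infinite locally compact quantum groups that have no closed quantum subgroups and no quotients apart from the trivial ones. Among locally compact groups and their duals, only the cyclic groups of prime order have this property. Our examples are self-dual Kac algebras, their von Neumann algebras are factors of type II$_\infty$ and their \cst-algebras are simple. There is a continuum of them. They come from topologically simple groups of central type, whose existence shows that the solvability theorem of Howlett and Isaacs does not extend to locally compact groups.
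\end{abstract}

\section{Introduction}

Can every locally compact quantum group be related to a smaller one? A non-trivial locally compact group has a non-trivial proper closed subgroup, unless it is cyclic of prime order. The dual of a simple group has no such subgroup, but it has many quotients. Since duality exchanges subgroups and quotients, the natural question in the setting of Kustermans and Vaes \cite{KV1,KV2} is whether a quantum group other than $\Z/p\Z$ can have neither. We call such a quantum group \emph{strongly simple}.

The usual constructions are far from giving one. A $q$-deformation retains a torus, a quantum double contains the two quantum groups from which it is built, and a bicrossed product is an extension by definition. Baaj, Skandalis and Vaes showed in \cite{BSV} how far from a group such an extension can be. Their adelic $ax+b$ quantum groups are self-dual, have a factor as von Neumann algebra and are not semi-regular. Still, each of them has a classical subgroup and a classical quotient, and its \cst-algebra has characters. The weaker condition of having no \emph{normal} quantum subgroups is met by certain twists of finite groups \cite{Ni,GN}. As far as we know, no strongly simple quantum group besides $\Z/p\Z$ has been found before.

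The main result of this paper, Theorem~\ref{main}, is the construction of infinite, strongly simple, self-dual quantum groups. In these examples, the only von Neumann subalgebras $P \subset M$ with $\de(P) \subset P \ot P$ are $\C$ and $M$. Moreover, the reduced \cst-algebras $S$ and $\Sh$ are both simple, and there is no non-trivial morphism to or from a locally compact group or its dual. So the groups $\Z/p\Z$ are not the only end points of the process of passing to subgroups and quotients: we obtain a continuum of others.

We start from a reinterpretation of the examples of \cite{BSV}. Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT} showed that they arise from groups whose von Neumann algebra is a type I factor, through De Commer's reflection across a Galois object \cite{DC1,DC2}. One may also use a group whose \emph{twisted} von Neumann algebra is a type I factor. Finite groups with this property are said to be \emph{of central type}. They give the minimal triangular Hopf algebras of Etingof and Gelaki \cite{EG}, which are self-dual. We prove that self-duality persists for all unimodular groups of central type, and that the quantum group is strongly simple when the group is topologically simple.

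In finite dimension this leads nowhere, because Howlett and Isaacs proved that finite groups of central type are solvable \cite{HI}. Most of our work therefore goes into the construction of a totally disconnected group of central type that is topologically simple. It combines bijective $1$-cocycles, used for finite groups in \cite{EG}, with a locally compact version of P.~Hall's wreath powers \cite{Ha}. The group is also \cst-simple. The first non-discrete \cst-simple groups are due to Raum and Suzuki \cite{Ra,Su}, and Morando \cite{Mo} found non-discrete simple groups whose von Neumann algebra is a factor. Our proof uses Powers' averaging \cite{Po} over free subgroups with small support, in the spirit of \cite{LM}.

\medskip
Section~\ref{sec.prelim} fixes the terminology. In Section~\ref{sec.refl}, we describe the quantum group attached to a group of central type and determine its dual, its \cst-algebra and, for a simple group, its subgroups. The groups are constructed in Section~\ref{sec.ex}. Section~\ref{sec.concl} deals with morphisms and with the number of examples. It ends with a non-semi-regular quantum group for which the crossed product $S \rtimes_{\rm r} \Sh$ is simple.

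\section{Preliminaries} \label{sec.prelim}

All locally compact (l.c.) groups are second countable. Inner products are linear in the first variable, and $[X]$ is the norm closed linear span of $X$. Tensor products of von Neumann algebras are von Neumann algebraic. We write $\lambda$ and $\rho$ for the left and right regular representations of a unimodular group $G$, and $W^*(G) = \lambda(G)''$. In a group, $[g,h] = ghg^{-1}h^{-1}$.

\subsection{Quantum groups, subgroups and quotients}

A \emph{l.c.\ quantum group} is a von Neumann algebra $M$ with a coassociative, normal, unital $*$-homomorphism $\de : M \to M \ot M$ that admits a left invariant and a right invariant normal semi-finite faithful weight \cite{KV2}. We follow the conventions of \cite{BSV}. If $\Gamma$ is the GNS-map of the right invariant weight, the right regular representation is the unitary $V$ given by
$$(\io \ot \om)(V) \, \Gamma(z) = \Gamma\bigl((\io \ot \om)\de(z)\bigr) \; .$$
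The spaces $S = [(\om \ot \io)(V)]$ and $\Sh = [(\io \ot \om)(V)]$, where $\om$ runs through the normal functionals, are non-degenerate \cst-algebras. They generate $M$ and the dual $\Mh$. We have $V \in \Mh \ot M$ and
\begin{equation} \label{eq.V}
(\io \ot \de)(V) = V_{12} V_{13} \; , \qquad (\deh \ot \io)(V) = V_{13} V_{23} \; .
\end{equation}
The elements $(\io \ot \om)\de(z)$ span a $\sigma$-weakly dense subspace of $M$. We call $(M,\de)$ \emph{self-dual} if $(\Mh,\deh) \cong (M,\de\Op)$. In the conventions of \cite{KV2}, this says that $(M,\de)$ is isomorphic to its dual. If one trace is both left and right invariant, $(M,\de)$ is a \emph{unimodular Kac algebra}.

A \emph{quotient} of $(M,\de)$ is a l.c.\ quantum group $(M_1,\de_1)$ with a normal unital embedding $M_1 \subset M$ respecting the comultiplications. A \emph{closed quantum subgroup} is given by such an embedding $\Mh_1 \subset \Mh$, see \cite{Va}. The following condition leaves only the trivial ones.

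\begin{definition}
A unital von Neumann subalgebra $P \subset M$ is \emph{invariant} if $\de(P) \subset P \ot P$. We call $(M,\de)$ \emph{strongly simple} if $M \neq \C$ and neither $M$ nor $\Mh$ has an invariant subalgebra other than $\C$ and itself.
\end{definition}

We will use the theorem of Takesaki and Tatsuuma \cite{TT} in the following form. A unital von Neumann subalgebra of $L^\infty(G)$ that is stable under left and right translations equals $L^\infty(G/L)$ for a closed normal subgroup $L$.

\subsection{Groups of central type}

A projective representation of $G$ on $\cH$ is a continuous homomorphism $\pi : G \to PU(\cH)$. We use the same letter for a Borel lift to $U(\cH)$, and we put $\al_g = \operatorname{Ad} \pi(g)$.

\begin{definition}
A pair $(G,\pi)$ is a \emph{group of central type} if $G$ is unimodular and if, for a suitable Haar measure, the formula
\begin{equation} \label{eq.planch}
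\bar\eta \ot \xi \mapsto \la \pi(\,\cdot\,) \xi , \eta \ra
\end{equation}
defines a unitary from $\bar\cH \ot \cH$ onto $L^2(G)$.
\end{definition}

The twisted group von Neumann algebra of $G$, for the cocycle of $\pi$, is then isomorphic to $\B(\cH)$. Because \eqref{eq.planch} is isometric, we have
\begin{equation} \label{eq.orth}
\int \al_g(x) \; dg = \Tr(x) \, 1 \quad\text{for all}\quad x \in \B(\cH)^+ \; .
\end{equation}
In particular, $\pi$ is irreducible, and $g \mapsto \Tr(y \, \al_g(x))$ is integrable when $x$ and $y$ are of trace class.

\section{Reflections of groups of central type} \label{sec.refl}

Throughout this section, $(G,\pi)$ is a group of central type. The quantum group that we attach to it is an instance of the reflection of \cite{DC1}. We give a direct construction, modelled on Schauenburg's formula for Hopf algebras \cite{Sc}, because we need explicit expressions.

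Put $N = \B(\cH)$ and $N^\circ = \B(\bar\cH)$. For $y \in N$, define $y^\circ \in N^\circ$ by $y^\circ \bar\eta = \overline{y^* \eta}$, and put $\al^\circ_g(y^\circ) = \al_g(y)^\circ$. Let $\cT \subset N$ be the trace class. For $x,y \in \cT$, we use the functionals
$$\om_x(w) = \Tr(xw) \; , \qquad \om^\circ_y(w^\circ) = \Tr(yw) \; , \qquad \om_{x,y} = \om_x \ot \om_y^\circ \; .$$
Identify $\cH \ot \bar\cH$ with the space $\cS$ of Hilbert--Schmidt operators, so that $(x \ot y^\circ)\zeta = x \zeta y$. The unitaries $u_g \zeta = \al_g(\zeta)$ on $\cS$ implement $\al_g \ot \al_g^\circ$. Define
$$M = u(G)' = \{ z \in N \ot N^\circ \mid (\al_g \ot \al^\circ_g)(z) = z \;\text{ for all } g \in G \} \; .$$
The functionals $\om_{x,y}$ span a dense subspace of $M_*$.

For $c \in \B(\cS)^+$, put $T(c) = \int u_g c u_g^* \, dg$. This is an element of $M$ whenever it is bounded. By \eqref{eq.orth}, we have $T(1 \ot y^\circ) = \Tr(y) 1$ for $y \geq 0$. So, for $x \in N$ and $y \in \cT$, the integral
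$$a(x,y) = \int \al_g(x) \ot \al_g(y)^\circ \; dg$$
converges $\sigma$-weakly, and $a$ is a bounded bilinear map from $N \times \cT$ to $M$.

Let $\be : L^\infty(G) \to N^\circ \ot N$ be the representation by multiplication operators, transported through the unitary \eqref{eq.planch}. It is normal, unital and faithful, and
\begin{equation} \label{eq.beta}
(\om_y^\circ \ot \om_x)\be(f) = \int f(g) \Tr(y \, \al_g(x)) \; dg \; , \qquad
(\al^\circ_h \ot \al_k)\be(f) = \be\bigl(f(h^{-1} \cdot k)\bigr) \; .
\end{equation}
The first formula is the definition when $x$ and $y$ are positive of rank one, and the second follows from the first. View $\al$ as the map $N \to N \ot L^\infty(G)$ with $\al(x)(g) = \al_g(x)$, and put $\ga = (\io \ot \be)\al$. By \eqref{eq.beta},
\begin{equation} \label{eq.gamma}
\ga(N) \subset M \ot N \quad\text{and}\quad (\io_M \ot \al_k)\ga = \ga \al_k \; .
\end{equation}
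Hence the formula $\de(z) = (\ga \ot \io)(z)$ defines a normal unital $*$-homomorphism $\de : M \to M \ot M$.

For $z \in M$ and $y \in \cT$, write $z_y = (\io \ot \om_y^\circ)(z) \in N$. The invariance of $z$ and the first formula of \eqref{eq.beta} give
\begin{equation} \label{eq.slice}
\al_g(z_y) = z_{\al_g(y)} \; , \qquad (\io \ot \om_x)\ga(w) = a(w,x) \; , \qquad (\io \ot \om_{x,y})\de(z) = a(z_y,x) \; .
\end{equation}

\begin{proposition} \label{kac}
The pair $(M,\de)$ is a unimodular Kac algebra. Its Haar trace $\tau$ satisfies $\tau(z) 1 = (\Tr \ot \io)(z)$ for $z \in M^+$, and $\tau(T(c)) = \Tr_\cS(c)$ whenever $c \geq 0$ and $T(c)$ is bounded.
\end{proposition}
\begin{proof}
By \eqref{eq.gamma}, we have $(\io_M \ot \al)\ga = (\ga \ot \io)\al$. Applying $\be$ to the last leg gives $(\io_M \ot \ga)\ga = (\de \ot \io)\ga$. Hence $\de$ is coassociative.

For $z \in M^+$, the elements $(\Tr \ot \io)(z)$ and $(\io \ot \Tr)(z)$ of the extended positive cones of $N^\circ$ and $N$ are $G$-invariant. So they are scalars $\psi(z)$ and $\varphi(z)$ in $[0,\infty]$, and $\psi,\varphi$ are normal faithful weights. Fix $y \in \cT^+$ with $\Tr(y) = 1$. By \eqref{eq.orth},
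$$\psi(T(c)) = \int (\Tr \ot \om^\circ_{\al_g^{-1}(y)})(c) \; dg = \Tr_\cS(c) \; ,$$
and likewise $\varphi(T(c)) = \Tr_\cS(c)$. Put $c_0 = 1 \ot y^\circ$. For $z \in M$ we have $T(z^* c_0 z) = z^* z$, so that
$$\varphi(z^*z) = \psi(z^* z) = \Tr_\cS(z^* c_0 z) = \Tr_\cS(c_0^{1/2} z z^* c_0^{1/2}) = \psi(z z^*) \; .$$
Thus $\tau := \varphi = \psi$ is a trace. If finite rank projections $e_n$ increase to $1$, the elements $a(e_n,y)$ have finite trace and increase to $1$. So $\tau$ is semi-finite.

Finally, let $z \in M^+$. The element $\de(z)$ is the image under $\io \ot \be \ot \io$ of the function
$$g \mapsto (\al_g \ot \io)(z) = (\io \ot \al^\circ_{g^{-1}})(z) \; .$$
Applying $\Tr$ to the first or to the last leg of this function gives the constant $\tau(z) 1$. The same then holds for $\de(z)$. These are the right and the left invariance of $\tau$.
\end{proof}

To compute the dual, we need a second family of elements of $M$. For $x \in \cT$, define
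$$\Theta_x : \cS \to L^2(G) \; , \qquad (\Theta_x \zeta)(g) = \la \zeta , \al_g(x) \ra \; .$$
If $x = \xi \ot \bar\eta$ with unit vectors $\xi,\eta$, then $|(\Theta_x\zeta)(g)| \leq \|\zeta \pi(g) \eta\|$. So \eqref{eq.orth} gives $\|\Theta_x\| \leq \|x\|_1$ for all $x \in \cT$. Because $\Theta_x u_g = \lambda_g \Theta_x$, the operator $b(x,y) = \Theta_x^* \Theta_{y^*}$ belongs to $M$. Explicitly,
$$b(x,y) \zeta = \int \Tr(\al_g(y) \zeta) \, \al_g(x) \; dg \; .$$
In particular, $b(x,y)$ maps $\cT$ into $\cT$, and
\begin{equation} \label{eq.b}
b(x,y)^* = b(y^*,x^*) \; , \qquad b(x,y) \, b(x',y') = b\bigl(b(x,y)x',y'\bigr) \; .
\end{equation}
So the linear span $\cA$ of the $b(x,y)$ is a $*$-subalgebra of $M$.

If $c \geq 0$ is of trace class and $T(c)$ is bounded, Proposition~\ref{kac} gives $\tau(T(c) z) = \Tr_\cS(cz)$ for all $z \in M$. Now $a(x,y) = T(x \ot y^\circ)$ for $x,y \geq 0$, and $b(x,x^*) = T(\la \, \cdot \, , x \ra x)$. By linearity and polarization, $a(x,y)$ and $b(x,y)$ are $\tau$-integrable for all $x,y \in \cT$, and
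\begin{equation} \label{eq.tau}
\tau(a(x,y) z) = \om_{x,y}(z) \; , \qquad \tau(b(x,y) z) = \la z x , y^* \ra \; .
\end{equation}

\begin{proposition} \label{selfdual}
The quantum group $(M,\de)$ is self-dual, and $\Sh \cong S = [\cA]$.
\end{proposition}
\begin{proof}
We regard square integrable elements of $M$ as vectors in $L^2(M,\tau)$. Write $V_{x,y} = (\io \ot \om_{x,y})(V)$. All the variables $x,y,x',y'$ lie in $\cT$.

The vectors $a(x,y)$ are total. Indeed, if $z \in M^+$ and $\tau(z) < \infty$, then $z_y \in \cT$ and $V_{x,y} z = a(z_y,x)$ by \eqref{eq.slice}, while $\Sh$ acts non-degenerately.

The vectors $b(x,y)$ are total as well. To see this, let $M_0$ be the $\sigma$-weak closure of $\cA$. The trace is semi-finite on $M_0$. Using the trace preserving conditional expectation, we find for every $z \in M$ an element $z_0 \in M_0$ with $\tau(cz) = \tau(c z_0)$ for all $c \in \cA$. By \eqref{eq.tau}, $z = z_0$. So $M_0 = M$, and Kaplansky's theorem shows that $\cA$ is dense in $L^2(M,\tau)$.

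By \eqref{eq.b} and \eqref{eq.tau},
$$\tau\bigl(a(x',y')^* a(x,y)\bigr) = \int \la \al_g(x),x' \ra \, \la \al_g(y),y' \ra \; dg = \tau\bigl(b(y',x')^* b(y,x)\bigr) \; .$$
Hence there is a unitary $\cF$ on $L^2(M,\tau)$ with $\cF a(x,y) = b(y,x)$. By \eqref{eq.slice} and unimodularity,
\begin{align*}
V_{x,y} \, a(x',y') &= \int \Tr(y \, \al_g(y')) \, a(\al_g(x'),x) \; dg \\
&= \int \Tr(\al_g(y) y') \, a(x',\al_g(x)) \; dg = a\bigl(x', b(x,y) y'\bigr) \; .
\end{align*}
Together with \eqref{eq.b}, this gives $\cF V_{x,y} \cF^* = b(x,y)$. So $\theta = \operatorname{Ad} \cF$ is an isomorphism of $\Mh$ onto $M$, and $\theta(\Sh) = [\cA]$.

Put $R = (\theta \ot \io)(V) \in M \ot M$. Using both formulas of \eqref{eq.tau}, we get
$$(\om_{x',y'} \ot \om_{x,y})(R) = \tau\bigl(b(x,y) a(x',y')\bigr) = \int \Tr\bigl(\al_g(x') \, x \, \al_g(y') \, y\bigr) \; dg \; .$$
It follows that $\om_{x',y'} \ot \om_{x,y}$ takes the value $\int \Tr(x \, \al_g(x') \, y \, \al_g(y')) \, dg$ on both $R^*$ and $R_{21}$. So $R^* = R_{21}$.

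Consequently, $S = [(\om \ot \io)(R)] = [(\io \ot \om)(R)]^* = [\cA]$. Moreover, $(\io \ot \de)(R) = R_{12} R_{13}$ now implies $(\de\Op \ot \io)(R) = R_{13} R_{23}$. Comparing with \eqref{eq.V}, we conclude that $(\theta \ot \theta)\deh = \de\Op \theta$.
\end{proof}

\begin{proposition} \label{morita}
The \cst-algebra $S$ is strongly Morita equivalent to a non-zero closed ideal of $C^*_r(G)$. In particular, $S$ is simple if $C^*_r(G)$ is simple.
\end{proposition}
\begin{proof}
Realize $C^*_r(G)$ through $\rho$ and put $\cE = [\Theta_x \mid x \in \cT]$. We have
$$\rho_g \Theta_x = \Theta_{\al_g(x)} \quad\text{and}\quad \Theta_x \Theta_y^* = \int \la \al_g(y), x \ra \, \rho_g \; dg \; ,$$
where the coefficient function is integrable. So $C^*_r(G) \cE \subset \cE$, and $[\cE \cE^*]$ is a non-zero ideal of $C^*_r(G)$. As $[\cE^* \cE] = [\cA] = S$, the space $\cE$ is the required imprimitivity bimodule.
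\end{proof}

\begin{theorem} \label{criterion}
If $G$ is topologically simple, then $(M,\de)$ is strongly simple.
\end{theorem}
\begin{proof}
As $G$ is non-trivial, $\dim \cH > 1$. If $e$ is a rank one projection, then $\om_{e,e}(a(e,e))$ and $\om_{e,f}(a(e,f))$ are $\int p(g)^2 \, dg$ and $\int p(g) \Tr(f \al_g(f)) \, dg$, where $p(g) = \Tr(e \al_g(e))$. If $M = \C$, the $u_g$ would act irreducibly on $\cS$ and $\de$ would be trivial. By \eqref{eq.slice}, $\ga(N) \subset 1 \ot N$ would follow, so that $\al(N) \subset 1 \ot L^\infty(G)$, which is absurd. So $M \neq \C$.

By Proposition~\ref{selfdual}, it suffices to consider an invariant subalgebra $P \subset M$. Let $Q \subset N$ be the von Neumann algebra generated by the $z_y$ with $z \in P$ and $y \in \cT$. It is stable under $\al$ by \eqref{eq.slice}, and $P \subset Q \ot N^\circ$. For $z \in P$, we have $\de(z) \in P \ot Q \ot N^\circ$. Applying $\om_y^\circ$ to the last leg gives $\ga(z_y) \in P \ot Q$. So
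\begin{equation} \label{eq.Q}
\ga(Q) \subset P \ot Q \; .
\end{equation}
Consider the von Neumann algebra $\mathcal{D} = \{ f \in L^\infty(G) \mid \be(f) \in N^\circ \ot Q \}$. By \eqref{eq.beta}, it is stable under left and right translations. Hence it is $\C$ or $L^\infty(G)$.

Suppose that $\mathcal{D} = \C$. For $w \in Q$ and $\om \in N_*$, Equation~\eqref{eq.Q} shows that $(\om \ot \io)\al(w) \in \mathcal{D}$. So $g \mapsto \al_g(w)$ is constant and $w$ is scalar. Then $P \subset (1 \ot N^\circ) \cap M = \C$.

Suppose that $\mathcal{D} = L^\infty(G)$. Then $Q$ contains $(\om_y^\circ \ot \io)\be(f) = \int f(g) \al_g^{-1}(y) \, dg$ for all $f \in C_c(G)$ and $y \in \cT$. So $Q = N$. By \eqref{eq.Q} and \eqref{eq.slice}, $P$ contains all the $a(w,x)$, and hence all the $(\io \ot \om_{x,y})\de(z)$ with $z \in M$. So $P = M$.
\end{proof}

\section{Examples} \label{sec.ex}

We now construct a simple group of central type. We work with a stronger property, which passes to infinite products and to limits.

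\subsection{Polarized groups}

\begin{definition}
A \emph{polarized group} is a totally disconnected l.c.\ group $G$ with a compact open subgroup $K$ and a homomorphism $\pi : G \to PU(L^2(K))$ such that
\begin{itemize}
\item the restriction of $\pi$ to $K$ is the left regular representation;
\item the vectors $\pi(g) 1$, one for each coset $gK$, form an orthonormal basis.
\end{itemize}
Here $K$ has measure one and $1$ is the constant function.
\end{definition}

\begin{lemma} \label{polarized}
A polarized group is of central type, and the associated von Neumann algebra $M$ is isomorphic to $W^*(G)$.
\end{lemma}
\begin{proof}
Choose the lift so that $\pi(e) = 1$ and $\pi(gk) = \pi(g) \lambda_k$ for $g \in G$, $k \in K$. It is continuous. Fix $g \in G$. For $k \in K \cap g^{-1} K g$, we have $\pi(g) \lambda_k \pi(g)^* = \chi(k) \lambda_{gkg^{-1}}$, where $\chi$ is a continuous character. Its kernel $U$ is open, and $\pi(g)$ maps the $U$-fixed vectors onto the $gUg^{-1}$-fixed vectors. So $[K:U] = [K : gUg^{-1}]$, and $G$ is unimodular.

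The vector $1$ is cyclic and spans the $K$-fixed vectors, so $\pi$ is irreducible. Also, $\int |\la \pi(g) 1, \eta \ra|^2 dg = \|\eta\|^2$. By the Schur orthogonality relations, the map \eqref{eq.planch} is an isometry.

Let $U$ be an open normal subgroup of $K$ and let $p_U$ be the projection onto the $U$-fixed vectors. The function $g \mapsto \Tr(\pi(g) p_U)$ lies in the range of \eqref{eq.planch} and has squared norm $[K:U]$. Its restriction to $K$ is $[K:U] 1_U$, which has the same norm. So it vanishes outside $K$. Hence, for $h \in G$, the range contains
$$g \mapsto \Tr(\pi(h)^* \pi(g) p_U) = [K:U] \, 1_{hU}(g) \; .$$
These functions are total in $L^2(G)$.

Finally, $u$ permutes the summands of $\cS = \bigoplus_{gK} \pi(g)1 \ot \bar\cH$, and $K$ acts on $1 \ot \bar\cH$ by its regular representation. So $u \cong \operatorname{Ind}_K^G \lambda \cong \lambda$ and $M \cong W^*(G)$.
\end{proof}

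A restricted product of countably many polarized groups $(G_v,K_v,\pi_v)$ is polarized by $\bigotimes \pi_v$, acting on $\bigotimes (L^2(K_v),1) = L^2(\prod K_v)$. An \emph{automorphism} of a polarized group is an automorphism $\sigma$ of $G$ with $\sigma(K) = K$ such that the unitary $v_\sigma \xi = \xi \circ \sigma^{-1}$ satisfies $v_\sigma \pi(g) v_\sigma^* = \pi(\sigma(g))$ up to scalars. Permutations of equal factors in a restricted product are examples.

\begin{lemma} \label{transport}
Let a l.c.\ group $G$ act by automorphisms $\sigma_g$ on a polarized group $(D,K_D,\pi_D)$. Let $c : G \to D$ be a homeomorphism with $c(gh) = c(g) \sigma_g(c(h))$. Then $G$ is polarized by
$$K = c^{-1}(K_D) \; , \qquad \pi(g) = \pi_D(c(g)) \, v_{\sigma_g} \; ,$$
where $L^2(K)$ is identified with $L^2(K_D)$ through $c$.
\end{lemma}
\begin{proof}
The cocycle identity shows that $K$ is a subgroup and that $\pi$ is a homomorphism. The map $c$ turns left translation by $k \in K$ into $d \mapsto c(k) \sigma_k(d)$, which preserves the Haar measure of $K_D$. So $c$ identifies the Haar measures, and $\pi$ is the regular representation on $K$. Finally, $\pi(g) 1 = \pi_D(c(g)) 1$ and $c(gK) = c(g) K_D$.
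\end{proof}

\begin{example} \label{ex.affine}
Let a countable group $\Lambda$ act simply transitively, by affine maps, on an $\F_2$-vector space $A$. The group $\Ah \times A$, with its compact open subgroup $\Ah$, is polarized by the translation and multiplication operators on $L^2(\Ah)$. The linear part of the action of $\Lambda$ gives automorphisms of this polarized group. Applying Lemma~\ref{transport} to $c(\chi,s) = (\chi, s \cdot 0)$, we see that $\Ah \rtimes \Lambda$ is polarized, with $K = \Ah$. For finite groups, this is the construction of \cite{EG}.
\end{example}

The next lemma provides enough affine actions. The idea of merging orbits one at a time with free generators is familiar from the construction of sharply $2$-transitive groups in \cite{RST}.

\begin{lemma} \label{affine}
Let $\Gamma_0,\Gamma_1,\ldots$ be non-trivial, countable, torsion-free groups. Their free product acts simply transitively by affine maps on an $\F_2$-vector space.
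\end{lemma}
\begin{proof}
For a countable group $\Lambda$, we consider countable $\F_2[\Lambda]$-modules $E$ with a non-zero invariant linear form $\eps$. Call $E$ \emph{good} if $\Lambda$ acts freely on the affine space $E^1 = \eps^{-1}(1)$. We describe two ways to enlarge a good module.

{\it a)} Let $\Lambda \subset \Lambda'$, with $\Lambda'$ countable and torsion-free. Then the induced module, with $\eps(g \ot x) = \eps(x)$, is good. Indeed, suppose that $g \neq e$ fixes a vector $x$ with $\eps(x) = 1$. A positive power $g^n$ fixes each coset in the finite support of $x$, and so it fixes each component of $x$. One of these components $h \ot y$ has $\eps(y) = 1$. Then $h^{-1} g^n h \in \Lambda \setminus \{e\}$ fixes $y$, a contradiction.

{\it b)} Let $p,q \in E^1$ lie in different orbits, and put $\Lambda' = \Lambda * \la t \ra$ with $t$ of infinite order. We embed $E$ in a good $\Lambda'$-module $E'$ in which $tp = q$.

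The Bass--Serre tree has vertex set $\Lambda'/\Lambda$ and, for every $g \in \Lambda'$, one edge from $g\Lambda$ to $gt\Lambda$. The induced module is $\bigoplus_v E_v$, where $E_{g\Lambda} = g \ot E$. To the two ends of the edge $g$, attach the points $g \ot q$ and $gt \ot p$. This defines a point $m(f,v) \in E_v^1$ for every edge $f$ with endpoint $v$. Distinct edges at $v$ give distinct points, because $\Lambda p$ and $\Lambda q$ are distinct free orbits. Let $E'$ be the quotient of $\bigoplus_v E_v$ in which the two points of each edge are identified.

For a vertex $v$, define $r_v(x) = x$ for $x \in E_v$. For $x \in E_w$ with $w \neq v$, define $r_v(x) = \eps(x) m(f,v)$, where $f$ is the first edge on the path from $v$ to $w$. This respects the identifications. So we get linear maps $r_v : E' \to E_v$ with $\eps r_v = \eps$ and $r_{gv} g = g r_v$. In particular, $E$ embeds in $E'$.

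Suppose that $g \in \Lambda'$ fixes $x \in E'$, with $\eps(x) = 1$. If $g$ fixes a vertex $v$, it fixes $r_v(x) \in E_v^1$, so $g = e$. Otherwise, $g$ translates an axis. Let $v$ be a vertex of the axis, with incoming edge $f_-$ and outgoing edge $f_+$. Because $x$ has a finitely supported representative, for large $n$ we have
$$r_{g^n v}(x) = g^n m(f_-,v) \quad\text{and}\quad r_{g^{-n} v}(x) = g^{-n} m(f_+,v) \; .$$
As $gx = x$, this gives $m(f_-,v) = r_v(x) = m(f_+,v)$, a contradiction. So $E'$ is good.

Now put $\Lambda_n = \Gamma_0 * \cdots * \Gamma_n$. Start with $E_0 = \F_2[\Gamma_0]$, the augmentation $\eps$ and $p = e$. Suppose that a good $\Lambda_n$-module $E_n$ and a point $q \in E_n^1$ are given. If $q \notin \Lambda_n p$, apply {\it b)} with $t$ a non-trivial element of $\Gamma_{n+1}$. In either case, induce up to $\Lambda_{n+1}$ by {\it a)} to get $E_{n+1}$. A diagonal enumeration ensures that every point of every $E_n^1$ is chosen as $q$ at some stage. Then $\bigcup \Lambda_n$ acts simply transitively on the affine space $\bigcup E_n^1$.
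\end{proof}

For the rest of this section, fix a non-trivial, countable, torsion-free group $\Gamma$. By \cite{HNN}, it embeds in a countable torsion-free group $\Gamma_0$ in which all non-trivial elements are conjugate. Such a group is perfect. The commutator subgroup $F'$ of Thompson's group $F$ is perfect and torsion-free, and it acts non-trivially by increasing bijections on the set $I$ of dyadic numbers in $]0,1[$, see \cite{CFP}. Put
$$\Lambda = \Gamma_0 * F' * F' * \cdots \; .$$
This group is perfect and contains free groups of every finite rank. It acts on $I$ through its retraction onto the first copy of $F'$. Choose $s_0 \in \Lambda$ and $i_1 < i_0$ in $I$ with $s_0 i_1 = i_0$. Let
$$B = \Ah \rtimes \Lambda$$
be the polarized group given by Lemma~\ref{affine} and Example~\ref{ex.affine}.

\begin{definition}
A polarized group $(H,K,\pi)$ is \emph{admissible} if $H = [H,H] K$ and if the normalizer of $K$ contains a discrete copy of $\Lambda$.
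\end{definition}

The group $B$ is admissible. For every admissible group, $H/K$ is infinite.

\subsection{Wreath powers}

Let $(H,K,\pi)$ be admissible. We embed $H$ in an admissible group $H^+$ in which every element of $H \setminus K$ has a closed normal closure containing $H$.

Let $X$ be the disjoint union of the spaces $H/U$, where $U$ runs through the open subgroups of $K$. It is a countable set on which $H$ acts faithfully, with open stabilizers. Let $x_0 = K \in H/K$. Let $Y$ be the set of families $(y_i)_{i \in I}$ in $X$ with $y_i = x_0$ for all but finitely many $i$. A \emph{site} of index $i$ is a pair
$$y|i = (i, (y_j)_{j > i}) \quad\text{with}\quad y \in Y \; .$$
Let $D$ be the restricted product of copies of $(H,K)$ indexed by the countable set of sites. An element $(g_v)$ of $D$ defines a map $g : Y \to Y$ by
$$(gy)_i = g_{y|i} \, y_i \; .$$
Outside the finitely many indices of the sites with $g_v \notin K$, we have $(gy)_i = x_0$ if and only if $y_i = x_0$. So the equation $gy = y'$ involves only finitely many unknown coordinates, and these are determined successively, starting from the largest index. Hence $g$ is bijective. For the same reason, $g$ permutes the sites of each index, by $g(y|i) = (gy)|i$. The \emph{labels} $g_v$ are determined by the map $g$, and
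\begin{equation} \label{eq.labels}
(gh)_v = g_{hv} \, h_v \; , \qquad (g^{-1})_v = (g_{g^{-1}v})^{-1} \; .
\end{equation}
So these maps form a group $W$. Give it the topology of $D$. For each site $v$, the maps $g \mapsto gv$ and $g \mapsto g^{-1}v$ are locally constant. By \eqref{eq.labels}, $W$ is a l.c.\ group, and $c(g) = (g_{g^{-1}v})_v$ is a homeomorphism onto $D$. It is a $1$-cocycle for the action of $W$ on $D$ that permutes the factors.

The group $B$ acts on $I$ through $\Lambda$. So it acts on $Y$ and on the sites, and it acts on $W$ by $(b g b^{-1})_{bv} = g_v$. Define
$$H^+ = W \rtimes B \; .$$
It acts on the polarized group $D \times (\Ah \times A)$, by permuting the factors of $D$ and as in Example~\ref{ex.affine} on $\Ah \times A$. The cocycles of $W$ and $B$ together form a cocycle as in Lemma~\ref{transport}. So $H^+$ has a polarization $\pi^+$, with
$$K^+ = \{ (g,b) \mid b \in \Ah \;\text{ and }\; g_v \in K \;\text{ for all } v \} \; .$$

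For $h \in H$, let $h^{(v)} \in W$ have label $h$ at $v$ and trivial labels elsewhere. For each $v$, this is a closed embedding of $H$. Multiplying $g \in W$ on the right by $(g_v^{-1})^{(v)}$ removes the label at $v$ and permutes the other labels. So $W$ is generated by the $h^{(v)}$ and by $W \cap K^+$. Since $H = [H,H]K$ and $\Lambda$ is perfect, we get $H^+ = [H^+,H^+] K^+$. Also, $\Lambda \subset B$ normalizes $K^+$. So $H^+$ is admissible.

Let $v_0$ be the site of index $i_0$ all of whose coordinates are $x_0$. We identify $H$ with $H^{(v_0)}$ and put
$$\Ht = \{ (g,b) \mid b \in \Ah \;\text{ and }\; g_v \in K \;\text{ for all } v \neq v_0 \} \; , \qquad r(g,b) = g_{v_0} \; .$$
The elements of $\Ht$ fix $v_0$. So $\Ht$ is an open subgroup of $H^+$, and $r : \Ht \to H$ is a continuous homomorphism with compact kernel. It is the identity on $H$, and $r^{-1}(K) = K^+$.

For $\xi \in L^2(K)$, the vector $\xi \circ r \in L^2(K^+)$ is the tensor product of $\xi$ at $v_0$ with the vector $1$ in all other factors. Hence, for $g \in \Ht$,
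\begin{equation} \label{eq.compat}
\pi^+(g)(\xi \circ r) = \bigl(\pi(r(g)) \xi\bigr) \circ r \; ,
\end{equation}
up to a scalar that does not depend on $\xi$.

For $x \in X$, let $w_x$ be the site of index $i_1$ whose coordinate at $i_0$ is $x$ and whose other coordinates are $x_0$. Then
\begin{equation} \label{eq.sites}
s_0 w_{x_0} = v_0 \quad\text{and}\quad g w_x = w_{r(g)x} \quad\text{for}\quad g \in \Ht \; .
\end{equation}
Finally, for a site $v$ of index $i$, let $W_v$ be the group of those elements of $W$ that fix every $y$ with $y|i \neq v$. It contains $H^{(v)}$, and $g W_v g^{-1} = W_{gv}$ for $g \in H^+$. If $v \neq w$ have the same index, the elements of $W_v$ fix $w$, have trivial label at $w$ and commute with $W_w$.

\begin{lemma} \label{normal}
Let $L$ be a closed normal subgroup of $H^+$, and let $g \in L \cap \Ht$.
\begin{enumerate}
\item[a)] If $r(g) \neq e$, then $L \not\subset K^+$.
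\item[b)] If $r(g) \notin K$, then $H \subset L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $x \in X$ with $r(g) x \neq x$, taking $x = x_0$ in case {\it b)}. Put $w = w_x$, so that $gw \neq w$. For every $h \in H$, the group $L$ contains
$$[h^{(w)},g] = h^{(w)} z \quad\text{with}\quad z \in W_{gw} \; .$$
This element has label $h$ at $w$. Taking $h \notin K$ proves {\it a)}.

In case {\it b)}, $L$ contains $[h^{(w)} z, l^{(w)}] = [h,l]^{(w)}$ for all $h,l \in H$. Conjugating by $s_0$, we get $[H,H] \subset L$. So, for $k \in K$ and $l \in [H,H]$, the group $L$ contains
$$[k^{(w)}, l^{(v_0)}] = k^{(w)} \, (k^{-1})^{(w_{l x_0})} \; .$$
By admissibility, $l x_0$ runs through the infinite set $H/K$. Along a sequence of distinct points, the second factor tends to $e$, because $k \in K$. So $k^{(w)} \in L$. Conjugating by $s_0$ again gives $K \subset L$, and hence $H \subset L$.
\end{proof}

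\subsection{A simple group of central type}

Put $H_0 = B$ and $H_{n+1} = H_n^+$, with polarizations $(K_n,\pi_n)$ and retractions $r_n : \Ht_n \to H_n$. Let $G_n$ be the projective limit
$$G_n = \{ (h_m)_{m \geq n} \mid h_{m+1} \in \Ht_m \;\text{ and }\; r_m(h_{m+1}) = h_m \;\text{ for all } m \geq n \} \; .$$
It is a totally disconnected l.c.\ group. The projection $q_n : G_n \to H_n$ is proper and surjective, and the constant sequences give a continuous section $H_n \subset G_n$. Forgetting the first coordinate identifies $G_n$ with the open subgroup $q_{n+1}^{-1}(\Ht_n)$ of $G_{n+1}$. Define
$$G = \bigcup_n G_n \; ,$$
with each $G_n$ open. The compact open subgroup $K = q_n^{-1}(K_n)$ does not depend on $n$. The compact groups $C_n = \ker q_n$ decrease to $\{e\}$, so every neighbourhood of $e$ contains one of them.

\begin{proposition} \label{simple}
The group $G$ is polarized and topologically simple.
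\end{proposition}
\begin{proof}
The spaces $L^2(K_m)$ form an increasing sequence with dense union in $L^2(K)$. Let $g \in G_n$. By \eqref{eq.compat}, we can choose lifts of $\pi_m(q_m(g))$ for $m \geq n$, each extending the previous one. They define a unitary $\pi(g)$, unique up to a scalar. Then $\pi$ is a homomorphism to $PU(L^2(K))$ which is the regular representation on $K$. As $G_n/K = H_n/K_n$, the vectors $\pi(g)1$ with $gK \subset G_n$ form an orthonormal basis of $L^2(K_n)$. So $G$ is polarized.

Let $L \neq \{e\}$ be a closed normal subgroup of $G$. Then $L_m = q_m(L \cap G_m)$ is closed and normal in $H_m$. Take $g \in L \setminus \{e\}$ and $n$ such that $g \in G_n \setminus C_n$. Lemma~\ref{normal}~{\it a)}, applied to $q_{n+1}(g) \in L_{n+1}$, shows that $L \not\subset K$.

So we can take $g \in L \setminus K$. Lemma~\ref{normal}~{\it b)} now gives $H_n \subset L_{n+1}$ for all large $n$. This implies $L_n = H_n$, that is, $G_n \subset L C_n$. So $L$ is dense, and $L = G$.
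\end{proof}

\begin{proposition} \label{powers}
The \cst-algebra $C^*_r(G)$ is simple. The von Neumann algebra $W^*(G)$ is a factor of type II$_\infty$, and $W^*(\Gamma)$ embeds in a finite corner of it.
\end{proposition}
\begin{proof}
Let $U \subset K$ be an open subgroup and let $p = p_U$ be the average of $\lambda$ over $U$. The Plancherel trace gives a faithful normal tracial state $t$ on $p W^*(G) p$. We claim that, for $z \in p C^*_r(G) p$, the element $t(z) p$ lies in the closed convex hull of the $\lambda_s z \lambda_s^*$, where $s$ runs through the normalizer of $U$.

It suffices to take $z = \lambda(f)$ with $f \in C_c(G)$ bi-invariant under $U$. Choose $n$ such that $C_n \subset U$ and $\operatorname{supp} f \subset G_n$. Then
$$z = t(z) p + \int_{G_n \setminus U} f(g) \lambda_g \; dg \; .$$
In the construction of $H_{n+1} = H_n^+$, consider the base point $x$ of $H_n/q_n(U) \subset X$ and the site $w = w_x$. The group $G_n$ acts on the sites through $q_{n+1}$. By \eqref{eq.sites}, the stabilizer of $w$ in $G_n$ is $U$.

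Let $h_1,\ldots,h_m$ be free generators of a subgroup of the discrete copy of $\Lambda$ in $H_n$. Put $s_j = h_j^{(w)} \in H_{n+1} \subset G$. The group $q_{n+1}(U)$ is the stabilizer of $w$ in $K_{n+1}$. Conjugating one of its elements by $s_j$ conjugates the label at $w$ by $h_j$ and permutes the other labels. Since $h_j$ normalizes $K_n$, it follows that $s_j$ normalizes $q_{n+1}(U)$, and hence $U$.

Let $g \in G_n \setminus U$. Then $q_{n+1}([s_j,g]) \in h_j^{(w)} W_{gw}$ with $gw \neq w$. On the stabilizer of $w$ in $W$, the label at $w$ is a continuous homomorphism, and it maps $q_{n+1}([s_j,g])$ to $h_j$. So the elements $[s_j,g]$ freely generate a discrete subgroup of $G$. The restriction of $\lambda$ to this subgroup is a multiple of its regular representation. There, the sum of $m$ free generators has norm at most $2\sqrt{m}$, by \cite{AO}. Since $s_j g s_j^{-1} = [s_j,g] \, g$, we obtain
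$$\Bigl\| \frac1m \sum_{j=1}^m \lambda_{s_j} z \lambda_{s_j}^* - t(z) p \Bigr\| \leq \frac{2 \|f\|_1}{\sqrt m} \; .$$
This proves the claim.

The projections $p_U$ form an approximate unit of $C^*_r(G)$. If $J$ is a non-zero closed ideal, then $p_U J p_U$ contains a non-zero positive element for all small $U$. By the claim, $p_U \in J$ for these $U$. So $J = C^*_r(G)$.

The claim also shows that $t$ is the only tracial state on $p_U C^*_r(G) p_U$. So each $p_U W^*(G) p_U$ is a finite factor, and $W^*(G)$ is a factor. Its trace is infinite because $G$ is not discrete. The group $\Gamma \subset H_0$ normalizes $K$ and meets it trivially. So $s \mapsto \lambda_s p_K$ extends to an embedding of $W^*(\Gamma)$ in $p_K W^*(G) p_K$, which is therefore of type II$_1$.
\end{proof}

We can now state our main theorem.

\begin{theorem} \label{main}
For every countable torsion-free group $\Gamma$, there is a unimodular Kac algebra $(M,\de)$ with separable predual and with the following properties.
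\begin{itemize}
\item It is self-dual and strongly simple. In particular, it has no closed quantum subgroup and no quotient other than the trivial group and itself.
\item The \cst-algebras $S \cong \Sh$ are simple.
\item The von Neumann algebras $M \cong \Mh$ are factors of type II$_\infty$, and $W^*(\Gamma)$ embeds in a finite corner of $M$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $\Gamma$ is non-trivial. By Proposition~\ref{simple} and Lemma~\ref{polarized}, $G$ is a topologically simple group of central type, and $M \cong W^*(G)$. Apply Propositions~\ref{kac}, \ref{selfdual}, \ref{morita} and~\ref{powers}, and Theorem~\ref{criterion}.
\end{proof}

\section{Concluding remarks} \label{sec.concl}

\subsection{Morphisms and isomorphism classes}

Morphisms of l.c.\ quantum groups are described by bicharacters, that is, unitaries satisfying the relations \eqref{eq.V} in their two legs \cite{MRW}.

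\begin{proposition}
Let $(M,\de)$ be as in Theorem~\ref{main}. The coefficients of any non-trivial unitary representation of $(M,\de)$ generate $M$. Every morphism, in either direction, between $(M,\de)$ and a l.c.\ group or the dual of a l.c.\ group is trivial.
\end{proposition}
\begin{proof}
Let $Z \in \B(\cH') \ot M$ be a unitary with $(\io \ot \de)(Z) = Z_{12} Z_{13}$. Its coefficients generate an invariant subalgebra. If this subalgebra is $\C$, then $Z = 1$. Otherwise it is $M$.

For the second statement, self-duality allows us to consider a bicharacter $Z \in M_1 \ot M$, with $(M_1,\de_1)$ commutative or cocommutative. Suppose that $Z \neq 1$. If $\de_1$ is cocommutative, $Z_{13}$ and $Z_{23}$ commute, so $M$ is commutative. If $M_1$ is commutative, $Z_{12}$ and $Z_{13}$ commute, so $\de = \de\Op$ and $\Mh$ is commutative. Both conclusions are false.
\end{proof}

\begin{proposition}
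Theorem~\ref{main} provides a continuum of pairwise non-isomorphic factors $M$.
\end{proposition}
\begin{proof}
We use Ozawa's separability argument \cite{Oz}. The group $\Z[t]^3 \rtimes EL_3(\Z[t])$ has property (T), by \cite{Sh,EJ}. Consider the block upper triangular $5 \times 5$ matrices over $\Z[t]$ with diagonal blocks $1$, $EL_3(\Z[t])$, $1$. They form a group that is a product of finitely many copies of the previous one, so it has property (T) too. So does the finite index subgroup $\Delta$ in which the middle block is congruent to $1$ modulo $(3,t)$. For $J \subset \mathbb{N}$, let $Z_J$ be the central subgroup generated by the $t^j$, $j \in J$, in the upper right corner. The groups $\Delta/Z_J$ are torsion-free.

Suppose that uncountably many of them give the same factor $(M,\tau)$. We then have finite projections $p_J \in M$ and homomorphisms $v_J : \Delta \to U(p_J M p_J)$ with $\tau(v_J(g)) = \tau(p_J) 1_{Z_J}(g)$. We may assume that the $\tau(p_J)$ are bounded away from $0$. Since $L^2(M,\tau)$ is separable, there are $J \neq J'$ for which $\|v_J(g) - v_{J'}(g)\|_2$ is arbitrarily small on a finite generating set containing $e$. The vector $p_J p_{J'}$ is then almost invariant under $\zeta \mapsto v_J(g) \zeta v_{J'}(g)^*$ for these generators. By property (T), it is almost invariant uniformly on $\Delta$. So $|\tau(v_J(g)) - \tau(v_{J'}(g))|$ is uniformly small compared with $\tau(p_J)$. This forces $Z_J = Z_{J'}$, a contradiction.
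\end{proof}

\begin{remark}
Our examples do have non-trivial one-sided coideals. One is $M \cap (\mathcal{D} \ot N^\circ)$, where $\mathcal{D} \subset N$ is the diagonal algebra of the basis $\pi(g) 1$. We do not know whether a quantum group other than $\Z/p\Z$ can be without them. Nor do we know whether there are other strongly simple Kac algebras of finite dimension. By \cite{HI}, Theorem~\ref{criterion} cannot produce any.
\end{remark}

\subsection{Simplicity and semi-regularity}

A strongly simple quantum group is necessarily regular. Indeed, the imaginary powers of its modular element generate a commutative invariant subalgebra. So either this subalgebra is $\C$ or the quantum group is $\Z/p\Z$, and in both cases it is unimodular. The same holds for the dual. The scaling group is implemented by the two modular elements and their conjugates \cite{VD}, so it is trivial. We therefore have a Kac algebra, which is regular by \cite{BS}.

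Nevertheless, simplicity of the third natural \cst-algebra, $S \rtimes_{\rm r} \Sh$, does not force regularity. In the adelic $ax+b$ examples of \cite{BSV}, this algebra has many ideals. A different adelic matched pair makes it simple.

\begin{proposition}
There is a bicrossed product for which $S \rtimes_{\rm r} \Sh$ is strongly Morita equivalent to the CAR algebra. In particular, this crossed product is simple and the quantum group is not semi-regular.
\end{proposition}
\begin{proof}
As in \cite{BSV}, let $p$ run through an infinite set of primes with $\sum 1/p < \infty$. Let $G$ be the restricted product of the groups $PGL_2(\Q_p)$ with respect to the $PGL_2(\Z_p)$, and let $G_2$ be its upper triangular subgroup. The non-zero matrices $\bigl(\begin{smallmatrix} a & pb \\ b & a \end{smallmatrix}\bigr)$ define a compact subgroup $T_p$ of $PGL_2(\Q_p)$, which acts simply transitively on $\mathbb{P}^1(\Q_p)$. The subgroup $T_p^0 = T_p \cap PGL_2(\Z_p)$ is given by $|b| \leq |a|$ and has index $2$. Let $G_1 \subset G$ be the restricted product of the $(T_p,T_p^0)$.

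We have $G_1 \cap G_2 = \{e\}$ and $G/G_2 = \prod \mathbb{P}^1(\Q_p) \cong \prod T_p$. The invariant measure class on this space is that of the product of the $PGL_2(\Z_p)$-invariant probability measures. The complement of $T_p^0$ has mass $1/(p+1)$. By the Borel--Cantelli lemma, $G_1 G_2$ has a complement of measure zero. So $G_1,G_2$ is a matched pair in the sense of \cite{BSV}.

By \cite[Proposition 3.10]{BSV}, $S \rtimes_{\rm r} \Sh \cong (G_2 \times G_1) \ltimes_{\rm r} C_0(G)$. The acting group is amenable. We divide by the free and proper action of $G_2$, and then by that of $\prod T^0_p$. By \cite{Ri}, the crossed product is strongly Morita equivalent to
$$\Bigl( \bigoplus_p \Z/2\Z \Bigr) \ltimes C\Bigl( \prod_p \Z/2\Z \Bigr) \cong \bigotimes_p M_2(\C) \; .$$
So it is simple and not of type I, and it cannot contain the compact operators. By \cite[Proposition 2.6]{BSV}, the quantum group is not semi-regular.
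\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AO} C.A. Akemann and P.A. Ostrand, Computing norms in group \cst-algebras, {\it Amer. J. Math.} {\bf 98} (1976).
\bibitem{BS} S. Baaj and G. Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de \cst-alg\`ebres, {\it Ann. Sci. \'Ec. Norm. Sup.} {\bf 26} (1993).
\bibitem{BSV} S. Baaj, G. Skandalis and S. Vaes, Non-semi-regular quantum groups coming from number theory, {\it Comm. Math. Phys.} {\bf 235} (2003).
\bibitem{BGNT} P. Bieliavsky, V. Gayral, S. Neshveyev and L. Tuset, Quantization of subgroups of the affine group, {\it J. Funct. Anal.} {\bf 280} (2021).
\bibitem{CFP} J.W. Cannon, W.J. Floyd and W.R. Parry, Introductory notes on Richard Thompson's groups, {\it Enseign. Math.} {\bf 42} (1996).
\bibitem{DC1} K. De Commer, Galois objects and cocycle twisting for locally compact quantum groups, {\it J. Operator Theory} {\bf 66} (2011).
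\bibitem{DC2} K. De Commer, I-factorial quantum torsors and Heisenberg algebras of quantized universal enveloping type, {\it J. Funct. Anal.} {\bf 274} (2018).
\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, Property (T) for noncommutative universal lattices, {\it Invent. Math.} {\bf 179} (2010).
\bibitem{EG} P. Etingof and S. Gelaki, A method of construction of finite-dimensional triangular semisimple Hopf algebras, {\it Math. Res. Lett.} {\bf 5} (1998); The classification of triangular semisimple and cosemisimple Hopf algebras over an algebraically closed field, {\it Int. Math. Res. Not.} (2000).
\bibitem{GN} C. Galindo and S. Natale, Simple Hopf algebras and deformations of finite groups, {\it Math. Res. Lett.} {\bf 14} (2007).
\bibitem{Ha} P. Hall, Wreath powers and characteristically simple groups, {\it Proc. Cambridge Philos. Soc.} {\bf 58} (1962); On non-strictly simple groups, {\it ibid.} {\bf 59} (1963).
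\bibitem{HNN} G. Higman, B.H. Neumann and H. Neumann, Embedding theorems for groups, {\it J. London Math. Soc.} {\bf 24} (1949).
\bibitem{HI} R.B. Howlett and I.M. Isaacs, On groups of central type, {\it Math. Z.} {\bf 179} (1982).
\bibitem{KV1} J. Kustermans and S. Vaes, Locally compact quantum groups, {\it Ann. Sci. \'Ec. Norm. Sup.} {\bf 33} (2000).
\bibitem{KV2} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, {\it Math. Scand.} {\bf 92} (2003).
\bibitem{LM} A. Le Boudec and N. Matte Bon, Subgroup dynamics and \cst-simplicity of groups of homeomorphisms, {\it Ann. Sci. \'Ec. Norm. Sup.} {\bf 51} (2018).
\bibitem{MRW} R. Meyer, S. Roy and S.L. Woronowicz, Homomorphisms of quantum groups, {\it M\"unster J. Math.} {\bf 5} (2012).
\bibitem{Mo} B. Morando, The regular representation of Neretin groups is factorial, arXiv:2506.24029.
\bibitem{Ni} D. Nikshych, $K_0$-rings and twisting of finite dimensional semisimple Hopf algebras, {\it Comm. Algebra} {\bf 26} (1998).
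\bibitem{Oz} N. Ozawa, There is no separable universal II$_1$-factor, {\it Proc. Amer. Math. Soc.} {\bf 132} (2004).
\bibitem{Po} R.T. Powers, Simplicity of the \cst-algebra associated with the free group on two generators, {\it Duke Math. J.} {\bf 42} (1975).
\bibitem{Ra} S. Raum, \cst-simplicity of locally compact Powers groups, arXiv:1505.07793.
\bibitem{Ri} M.A. Rieffel, Applications of strong Morita equivalence to transformation group \cst-algebras, {\it Proc. Sympos. Pure Math.} {\bf 38} (1982).
\bibitem{RST} E. Rips, Y. Segev and K. Tent, A sharply 2-transitive group without a non-trivial abelian normal subgroup, {\it J. Eur. Math. Soc.} {\bf 19} (2017).
\bibitem{Sc} P. Schauenburg, Hopf bigalois extensions, {\it Comm. Algebra} {\bf 24} (1996); Galois correspondences for Hopf bigalois extensions, {\it J. Algebra} {\bf 201} (1998).
\bibitem{Sh} Y. Shalom, Bounded generation and Kazhdan's property (T), {\it Publ. Math. IH\'ES} {\bf 90} (1999).
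\bibitem{Su} Y. Suzuki, Elementary constructions of non-discrete \cst-simple groups, {\it Proc. Amer. Math. Soc.} {\bf 145} (2017).
\bibitem{TT} M. Takesaki and N. Tatsuuma, Duality and subgroups, {\it Ann. of Math.} {\bf 93} (1971).
\bibitem{Va} S. Vaes, A new approach to induction and imprimitivity results, {\it J. Funct. Anal.} {\bf 229} (2005).
\bibitem{VD} A. Van Daele, Locally compact quantum groups. A von Neumann algebra approach, {\it SIGMA} {\bf 10} (2014).
\end{thebibliography}

\end{document}
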